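# The uncertainty principle for tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a finite tensor category, with Frobenius–Perron dimension $d$. Let $f\colon X\otimes Y\to Z\otimes W$ be a non-zero morphism, with $X$ and $W$ simple, and let $\mathcal F f$ be its Fourier transform. By means of slope stability we prove that $d(\operatorname{Im}f)\,d(\operatorname{Im}\mathcal Ff)\ge d(X)\,d(W)$, with equality exactly when $f$ is a tensor product over a simple algebra. No unitarity or semisimplicity is required, and the characteristic is arbitrary. We obtain the same inequality for finite dimensional modules over any Hopf algebra with bijective antipode, and a sharp uncertainty inequality for the coideals of any weakly finite Hopf algebra.

*2020 Mathematics Subject Classification:* 18M05, 16T05, 16G20.

## Introduction

Let $G$ be a finite abelian group and $\varphi$ a non-zero function on it. Then
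$$|\operatorname{supp}\varphi|\cdot|\operatorname{supp}\widehat\varphi\,|\ \ge\ |G| ,$$
and equality forces $\varphi$ to be a multiple of a character on a coset of a subgroup (cf. [DS]). This is the uncertainty principle in its finite form.

Jiang, Liu and Wu extended it to subfactors [JLW]. There a function becomes a morphism with four legs, the Fourier transform is a rotation of the legs, and the size of the support is the dimension of the image. They also found the minimizers, and Liu and Wu treated Kac algebras [LW]. These proofs compare $L^p$-norms, so they need a positive trace. No such trace exists for a non-unitary fusion category, for a quantum group at a root of 1, or in positive characteristic.

On the algebraic side, let $H$ be a Hopf algebra, $0\ne a\in H$, and let $t_a$ be the rank of the tensor $\Delta(a)$. Koppinen proved that $\dim H\le t_a\dim(aH)$ when $H$ is finite dimensional and $H$ or $H^*$ is pointed [Ko]. Recently Zhao and Zhou proved that $\dim U\le g\,t_a\dim(aU)$ for all finite dimensional right coideals $U$, when $H$ has injective antipode and finite left Goldie dimension $g$. They removed the factor $g$ for commutative $H$ ([ZZ], Theorem 3.2 and Proposition 3.4).

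Our aim is to show that positivity is not needed. We prove the principle in every finite tensor category (Theorem 3.3) and determine all its minimizers (Theorem 4.3). To our knowledge neither was known even for non-unitary fusion categories. We then leave the finite setting. The principle holds for finite dimensional modules over any Hopf algebra with bijective antipode (Theorem 5.4). Moreover $\dim U\le t_a\dim(aU)$ in every weakly finite Hopf algebra (Theorem 5.5), which removes the Goldie dimension from both the hypothesis and the constant of [ZZ]. On the other hand [JLW] also treats subfactors of infinite depth, which we do not cover.

The ideas are as follows. First, the images of $f$ and $\mathcal Ff$ define two representations $A$, $B$ of a Kronecker quiver inside $\mathcal C$, and the simplicity of $X$ and $W$ makes them stable. Second, $f$ gives a non-zero morphism $A\otimes Y\to B$. Third, $A\otimes Y$ is still semistable. Hence the slope of $A$ is at most that of $B$, and this is the inequality. Fourth, when the slopes agree $A$ and $B$ lie in a common module category, whose algebra factorizes $f$.

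Stability for quiver representations goes back to King [Ki], and its compatibility with actions of fusion categories is studied in [DHL]. Our repeated choice of an object maximizing a normalized rank is modelled on Skryabin's freeness arguments [Sk-2].

## § 1 The basic objects

**1.1 Finite tensor categories.** We work over an algebraically closed field $k$, with the conventions of [EGNO], and we omit associativity constraints. In §§ 1–4, $\mathcal C$ is a finite tensor category. Thus it has finitely many simple objects, and $\otimes$ is exact in each variable. Each object $Y$ has a left dual, with
$$\mathrm{ev}_Y\colon Y^*\otimes Y\to\mathbf 1,\qquad \mathrm{coev}_Y\colon\mathbf 1\to Y\otimes Y^*,$$
and a right dual ${}^*Y$, with $\mathrm{ev}'_Y\colon Y\otimes{}^*Y\to\mathbf 1$.

The Frobenius–Perron dimension $d$ is positive on non-zero objects, additive on exact sequences, multiplicative, and invariant under duality. In the real Grothendieck ring of $\mathcal C$ there is a linear combination $\rho$ of all the simple classes, with strictly positive coefficients, such that $\rho\,[Y]=d(Y)\,\rho$ for all $Y$ ([EGNO], §§ 3.3 and 4.5). In particular $\rho^2=d(\rho)\,\rho$.

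**1.2 The Fourier transform.** For $f\colon X\otimes Y\to Z\otimes W$ we set
$$\mathcal Ff:=(\mathrm{ev}_Z\otimes 1\otimes 1)\circ(1\otimes f\otimes 1)\circ(1\otimes 1\otimes\mathrm{coev}_Y)\ \colon\ Z^*\otimes X\longrightarrow W\otimes Y^* .$$
The map $\mathcal F$ is bijective, and $\mathcal F^2f$ is the dual morphism $f^*$. The duality axioms give
$$(\mathrm{ev}_Z\otimes 1_W)\circ(1_{Z^*}\otimes f)=(1_W\otimes\mathrm{ev}_Y)\circ(\mathcal Ff\otimes 1_Y).\tag{1.1}$$

**1.3 Algebras and module categories.** An algebra $E\ne0$ in $\mathcal C$ is *simple* if its only two-sided ideals are $0$ and $E$. The left $E$-modules in $\mathcal C$ form a right $\mathcal C$-module category ${}_E\mathcal C$. We shall use three known facts.

*(a)* Let $\mathcal M$ be a $k$-linear abelian category with objects of finite length and finite dimensional Hom spaces. If every object is a subquotient of a finite direct sum of copies of one fixed object, then $\mathcal M$ has a projective generator, so it is finite (Gabber; cf. [De], Proposition 2.14).

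*(b)* A finite right $\mathcal C$-module category, with action exact in each variable, is equivalent to ${}_E\mathcal C$ for some algebra $E$ ([EGNO], § 7.10).

*(c)* The functor $M\mapsto M\otimes_E(-)$ is an equivalence from right $E$-modules to right exact module functors ${}_E\mathcal C\to\mathcal C$ ([EGNO], § 7.11).

## § 2 Kronecker objects and their slopes

**2.1 Kronecker objects.** Fix $V\in\mathcal C$. A *Kronecker object* is a triple $T=(K,L,\alpha)$, with $K,L\in\mathcal C$ and $\alpha\colon V\otimes K\to L$. A morphism is a pair of morphisms of $\mathcal C$ commuting with the maps $\alpha$. These form an abelian category, in which kernels and cokernels are computed componentwise. For $Y\in\mathcal C$ we put
$$T\otimes Y:=(K\otimes Y,\ L\otimes Y,\ \alpha\otimes 1_Y),$$
which is exact in $T$ and in $Y$.

The *slope* of $T\neq0$ is
$$\mu(T):=\frac{d(K)}{d(K)+d(L)} .$$
Clearly $\mu(T\otimes Y)=\mu(T)$ for $Y\ne0$. The subobjects of $T$ have only finitely many classes in the Grothendieck group, so there is a largest slope $\mu_{\max}(T)$ of a non-zero subobject. We call $T$ *semistable* if $\mu_{\max}(T)=\mu(T)$, and *stable* if every proper non-zero subobject has slope less than $\mu(T)$. The following is standard.

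**Lemma 2.2.**

*(a) If $T$ is semistable and there is a non-zero morphism $T\to T'$, then $\mu(T)\le\mu_{\max}(T')$.*

*(b) If $0\to T'\to T\to T''\to0$ is exact, with $T',T''\ne0$, then $\mu_{\max}(T)\le\max\{\mu_{\max}(T'),\mu_{\max}(T'')\}$.*

*(c) The semistable objects of slope $\mu$, together with $0$, form a full subcategory $\mathcal S_\mu$ closed under direct sums, kernels and cokernels. A stable object of slope $\mu$ is simple in $\mathcal S_\mu$.*

*Proof.* In a short exact sequence of non-zero objects, the middle slope is a weighted mean of the outer ones, with positive weights. Hence $T$ is semistable if and only if all its non-zero quotients have slope at least $\mu(T)$. Applying this to the image of the morphism gives *(a)*.

A subobject of $T$ is an extension of a subobject of $T''$ by one of $T'$. This gives *(b)*, and also closure under direct sums in *(c)*.

The image of a non-zero morphism in $\mathcal S_\mu$ has slope both $\ge\mu$ and $\le\mu$. So the kernel and cokernel are zero or of slope $\mu$. They are semistable, being a subobject and a quotient of semistable objects of that same slope. The last claim is clear. $\square$

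**Theorem 2.3.** *If $A$ is semistable and $Y\ne0$, then $A\otimes Y$ is semistable.*

*Proof.* Let $\mu^*$ be the largest of the finitely many numbers $\mu_{\max}(A\otimes Y_0)$, with $Y_0$ simple. By Lemma 2.2*(b)* and induction on length,
$$\mu_{\max}(A\otimes Y)\le\mu^*\qquad\text{for all }Y\ne0 .\tag{2.1}$$
Choose a simple $Y_0$ and a non-zero $T\subseteq A\otimes Y_0$ with $\mu(T)=\mu^*$. Then $T\otimes{}^*Y_0$ has slope $\mu^*$ and is a subobject of $A\otimes(Y_0\otimes{}^*Y_0)$. By (2.1) it is semistable. The composite
$$T\otimes{}^*Y_0\hookrightarrow A\otimes Y_0\otimes{}^*Y_0\xrightarrow{\ 1\otimes\mathrm{ev}'\ }A$$
is non-zero, because it corresponds by adjunction to the inclusion $T\to A\otimes Y_0$. Lemma 2.2*(a)* gives $\mu^*\le\mu_{\max}(A)=\mu(A)$. Since $\mu(A\otimes Y)=\mu(A)$, the claim follows from (2.1). $\square$

## § 3 The uncertainty principle

**3.1 The Kronecker objects of a morphism.** Let $f\colon X\otimes Y\to Z\otimes W$ be non-zero. Put $I:=\operatorname{Im}f$ and $J:=\operatorname{Im}\mathcal Ff$; both are non-zero. Factor $f$ and $\mathcal Ff$ as
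$$X\otimes Y\xrightarrow{\ \pi\ }I\xrightarrow{\ i\ }Z\otimes W,\qquad Z^*\otimes X\xrightarrow{\ \alpha\ }J\xrightarrow{\ j\ }W\otimes Y^*,$$
with $\pi,\alpha$ epimorphisms and $i,j$ monomorphisms. Define
$$\beta:=(\mathrm{ev}_Z\otimes1)\circ(1\otimes i)\colon Z^*\otimes I\to W,\qquad \gamma:=(1\otimes\mathrm{ev}_Y)\circ(j\otimes1)\colon J\otimes Y\to W .$$
Taking $V:=Z^*$, we get two Kronecker objects
$$A:=(X,J,\alpha),\qquad B:=(I,W,\beta).$$
Formula (1.1) reads $\beta\circ(1\otimes\pi)=\gamma\circ(\alpha\otimes1)$. Thus we have a non-zero morphism
$$(\pi,\gamma)\colon A\otimes Y\longrightarrow B .\tag{3.1}$$

**Lemma 3.2.** *If $X$ is simple then $A$ is stable. If $W$ is simple then $B$ is stable.*

*Proof.* Let $(K,L)$ be a subobject of $A$. If $K=X$ then $L=J$, because $\alpha$ is an epimorphism. So a proper non-zero subobject has $K=0$, and its slope is $0<\mu(A)$.

Let $(K,L)$ be a subobject of $B$. If $L=0$ then $\beta$ vanishes on $Z^*\otimes K$. By adjunction $i$ vanishes on $K$, whence $K=0$. So a proper non-zero subobject is $(K,W)$ with $d(K)<d(I)$, and its slope is less than $\mu(B)$. $\square$

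**Theorem 3.3.** *Let $\mathcal C$ be a finite tensor category and let $f\colon X\otimes Y\to Z\otimes W$ be non-zero. If $X$ and $W$ are simple, then*
$$d(\operatorname{Im}f)\cdot d(\operatorname{Im}\mathcal Ff)\ \ge\ d(X)\,d(W).\tag{3.2}$$
*If $Y$ and $Z$ are simple, the left-hand side is at least $d(Y)\,d(Z)$.*

*Proof.* By Lemma 3.2 and Theorem 2.3, $A\otimes Y$ and $B$ are semistable. Lemma 2.2*(a)* applied to (3.1) gives $\mu(A)\le\mu(B)$, that is
$$d(X)/d(J)\le d(I)/d(W).$$
This is (3.2). For the second claim apply the first one to $\mathcal Ff$, noting that $\operatorname{Im}\mathcal F^2f\cong I^*$. $\square$

For a fusion category, write $N_{XY}^{I}$ for the multiplicity of $I$ in $X\otimes Y$. The theorem yields a condition on fusion rules which is valid in every characteristic.

**Corollary 3.4.** *Let $X,Y,Z,W,I$ be simple objects of a fusion category, with $N_{XY}^I\ne0$ and $N_{ZW}^I\ne0$. Then*
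$$\sum_{J\ \mathrm{simple}}\min\{N_{Z^*X}^J,\,N_{WY^*}^J\}\;d(J)\ \ge\ \frac{\max\{d(X)d(W),\ d(Y)d(Z)\}}{d(I)} .$$

*Proof.* Choose $f$ with image $I$. The left-hand side is an upper bound for $d(\operatorname{Im}\mathcal Ff)$. $\square$

**Remark 3.5.** Simplicity cannot be omitted. For vector spaces, if $f$ is a pure tensor in all four factors, then $f$ and $\mathcal Ff$ both have rank 1.

## § 4 The minimizers

We need two lemmas on simple algebras. The first implies that $\otimes_E$ is exact for simple $E$, which is a theorem of Coulembier, Stroiński and Tubbenhauer [CST]. We give a direct proof of the numerical form we use.

**Lemma 4.1.** *Let $E$ be a simple algebra in $\mathcal C$, $M$ a right $E$-module and $N$ a left $E$-module. Then*
$$d(M\otimes_EN)=d(M)\,d(N)/d(E).$$

*Proof.* Fix $N$ and put $\phi(M):=d(M\otimes_EN)$. Then $\phi(Y\otimes M)=d(Y)\phi(M)$, and right exactness gives
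$$\phi(M)\le\phi(M')+\phi(M/M')\qquad\text{for every submodule }M'\subseteq M.\tag{4.1}$$
Each simple right module is a quotient of $Y\otimes E$ for some simple $Y$, so there are finitely many. Choose one, $M_0$, for which $c:=\phi(M_0)/d(M_0)$ is largest. By (4.1), $\phi(M)\le c\,d(M)$ for all $M$.

Call $M$ *extremal* if $\phi(M)=c\,d(M)$. If $M$ is extremal then so is every $Y\otimes M$. By (4.1), so are all submodules and quotients of $M$.

The action on $M_0$ corresponds by adjunction to a morphism of right modules $E\to{}^*M_0\otimes M_0$. Its kernel is the annihilator of $M_0$, a proper two-sided ideal, hence zero. Thus $E$ is extremal. Every module $M$ is a quotient of the free module $M\otimes E$, so it is extremal too. Taking $M=E$ gives $c=d(N)/d(E)$. $\square$

**Lemma 4.2.** *Let $E$ be an algebra in $\mathcal C$ and $N$ a simple left $E$-module. If every left $E$-module is a subquotient of $N\otimes Y$ for some $Y\in\mathcal C$, then $E$ is simple.*

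*Proof.* Let $\mathfrak a$ be a two-sided ideal. If $\mathfrak a$ annihilates $N$, then it annihilates every module, including $E$. So $\mathfrak a=0$.

Suppose that $\mathfrak a$ does not annihilate $N$. Define a linear form $\nu$ on the real Grothendieck group of ${}_E\mathcal C$ as follows: for simple $Q$, let $\nu[Q]:=d(Q)$ if $\mathfrak a$ annihilates $Q$, and $\nu[Q]:=0$ otherwise. If $\mathfrak a$ annihilates $Q$ then it annihilates $Q\otimes Y$. Hence $\nu[Q\otimes Y]\ge d(Y)\,\nu[Q]$ for every simple $Q$, and so the linear form
$$x\longmapsto\nu(x\rho)-d(\rho)\,\nu(x)$$
is non-negative on simple classes.

This form vanishes at $x=[N]\rho$, because $\rho^2=d(\rho)\rho$. By hypothesis every simple class occurs in $[N]\rho$ with a positive coefficient. Therefore the form vanishes at $[N]$, that is
$$\nu([N]\rho)=d(\rho)\,\nu[N]=0.$$
So $\mathfrak a$ annihilates no simple module, whence $E/\mathfrak a=0$. $\square$

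**Theorem 4.3.** *Let $X,W$ be simple and let $f\colon X\otimes Y\to Z\otimes W$ be non-zero. Equality holds in (3.2) if and only if there exist*

- *a simple algebra $E$ in $\mathcal C$, right $E$-modules $M,M'$ and left $E$-modules $N,N'$,*
- *module morphisms $\xi\colon M\to Z\otimes M'$ and $\eta\colon N\otimes Y\to N'$,*
- *isomorphisms $X\cong M\otimes_EN$ and $W\cong M'\otimes_EN'$,*

*under which $f=\xi\otimes_E\eta$.*

*Proof.* Assume that $f$ has this form. Then $f=(\xi\otimes_E1)\circ(1\otimes_E\eta)$ factors through $M\otimes_EN'$. Let $\xi'\colon Z^*\otimes M\to M'$ and $\eta'\colon N\to N'\otimes Y^*$ correspond to $\xi$ and $\eta$ by adjunction. Then $\mathcal Ff=(1\otimes_E\eta')\circ(\xi'\otimes_E1)$ factors through $M'\otimes_EN$. By Lemma 4.1,
$$d(\operatorname{Im}f)\,d(\operatorname{Im}\mathcal Ff)\le\frac{d(M)\,d(N')\,d(M')\,d(N)}{d(E)^2}=d(X)\,d(W),$$
so (3.2) is an equality.

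Conversely, assume equality. Then the stable objects $A$ and $B$ of § 3.1 have the same slope $\mu$, so both are simple objects of $\mathcal S_\mu$. By Theorem 2.3, $\mathcal S_\mu$ is a right $\mathcal C$-module category.

Let $\mathcal M$ be the full subcategory of $\mathcal S_\mu$ consisting of all subquotients, taken in $\mathcal S_\mu$, of the objects $A\otimes Y'$ with $Y'\in\mathcal C$. It is an abelian module subcategory. It contains $B$, because (3.1) is non-zero and $B$ is simple. If $P$ is a projective generator of $\mathcal C$, then every $A\otimes Y'$ is a quotient of a direct sum of copies of $A\otimes P$. By 1.3*(a)* and 1.3*(b)* we may identify $\mathcal M$ with ${}_E\mathcal C$ for some algebra $E$.

Let $N$ and $N'$ be the modules corresponding to $A$ and $B$, and let $\eta\colon N\otimes Y\to N'$ correspond to (3.1). Lemma 4.2 shows that $E$ is simple.

The two functors $\mathcal M\to\mathcal C$ which send a Kronecker object to its components $K$ and $L$ are exact module functors. By 1.3*(c)* they are $M\otimes_E(-)$ and $M'\otimes_E(-)$ for some right modules $M$ and $M'$. Evaluating them gives
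$$X\cong M\otimes_EN,\qquad I\cong M\otimes_EN',\qquad W\cong M'\otimes_EN',\qquad \pi=1_M\otimes_E\eta .$$
The structure maps $Z^*\otimes K\to L$ correspond by adjunction to maps $K\to Z\otimes L$, which form a morphism of module functors. By 1.3*(c)* again, this morphism is $\xi\otimes_E(-)$ for some $\xi\colon M\to Z\otimes M'$. Its value at $B$ is $i$, by the definition of $\beta$. Therefore $f=i\circ\pi=\xi\otimes_E\eta$. $\square$

## § 5 Weakly finite Hopf algebras

**5.1 Conventions.** With infinitely many simple objects, the maximum $\mu^*$ in the proof of Theorem 2.3 may fail to exist. For comodules we replace that proof by a comparison with stability in vector spaces.

A ring is *weakly finite* if every surjection between free modules of the same finite rank is injective. Rings of finite Goldie dimension, PI algebras, and subalgebras of products of finite dimensional algebras are weakly finite. A weakly finite Hopf algebra has injective antipode $S$ ([Sk-1], Theorem A).

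We write $\Delta(h)=h_1\otimes h_2$, and $\lambda(x)=x_{-1}\otimes x_0$ for left coactions. If $\alpha\colon V\otimes K\to L$ is a morphism of left comodules, then the antipode axiom gives
$$x_{-1}\otimes\alpha(v\otimes x_0)=\big(S(v_{-1})\otimes1\big)\,\lambda\big(\alpha(v_0\otimes x)\big)\qquad(v\in V,\ x\in K).\tag{5.1}$$

**5.2 Non-commutative rank.** We use the following theorem ([FR]; [IQS], Theorem 1.5).

*Let $\mathcal B$ be a linear space of linear maps $F\to F'$ between finite dimensional vector spaces. Let $\delta$ be the maximum of $\dim F_0-\dim\mathcal B(F_0)$ over all subspaces $F_0\subseteq F$. Then for some $m\ge1$ there is $\Phi\in\mathcal B\otimes\operatorname{End}(k^m)$ with $\dim\operatorname{Ker}\Phi=m\delta$.*

It is usually stated for $\dim F=\dim F'$. The general case follows by adding zero rows or columns.

**Proposition 5.3.** *Let $H$ be a weakly finite Hopf algebra, $\alpha\colon V\otimes K\to L$ a morphism of finite dimensional left comodules, and $r,s$ positive integers. Call a pair of subspaces $K'\subseteq K$, $L'\subseteq L$ admissible if $\alpha(V\otimes K')\subseteq L'$, and set*
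$$\theta(K',L'):=s\dim K'-r\dim L' .$$
*Among the admissible pairs maximizing $\theta$ there is a smallest one, and it consists of subcomodules.*

*Proof.* Let $\delta$ be the maximum of $\theta$, and put $\alpha_v:=\alpha(v\otimes-)$. Let $\mathcal B$ be spanned by the maps
$$\alpha_v\otimes b\colon K\otimes k^s\to L\otimes k^r,\qquad v\in V,\quad b\in\operatorname{Hom}(k^s,k^r).$$
If $K'$ is the span of the coordinates of the elements of $F_0\subseteq K^s$, then $\mathcal B(F_0)=\alpha(V\otimes K')^r$. So the maximum in 5.2 is our $\delta$. We obtain a map
$$\Phi\colon K^{sm}\to L^{rm},\qquad\dim\operatorname{Ker}\Phi=m\delta,$$
whose matrix entries are maps $\alpha_v$.

Let $(K',L')$ be a maximizing pair. Then $\Phi$ maps $K'^{\,sm}$ into $L'^{\,rm}$, and the dimensions of these two spaces differ by $m\delta$. Hence this restriction is surjective and its kernel is all of $\operatorname{Ker}\Phi$. In other words
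$$L'^{\,rm}\subseteq\operatorname{Im}\Phi,\qquad\Phi^{-1}(L'^{\,rm})=K'^{\,sm}.\tag{5.2}$$

We now form a Wong sequence, as in [IQS]. Put $L^{(0)}:=0$. Let $K^{(n)}$ be the span of the coordinates of the elements of $\Phi^{-1}\big((L^{(n)})^{rm}\big)$, and put $L^{(n+1)}:=\alpha(V\otimes K^{(n)})$. Both sequences increase; call their limits $K_0$ and $L_0$. This pair is admissible, and $\Phi^{-1}(L_0^{rm})=K_0^{sm}$.

By (5.2) and induction, $(K_0,L_0)$ is contained in every maximizing pair. In particular $L_0^{rm}\subseteq\operatorname{Im}\Phi$, whence $sm\dim K_0=rm\dim L_0+m\delta$. So $(K_0,L_0)$ is the smallest maximizing pair.

It remains to show that it consists of subcomodules. The map $h\otimes x\mapsto hx_{-1}\otimes x_0$ is an automorphism of the free left $H$-module $H\otimes K$, with inverse $h\otimes x\mapsto hS(x_{-1})\otimes x_0$. Let $\widetilde K$ be the image of $H\otimes K_0$ under it, and define $\widetilde L\subseteq H\otimes L$ likewise. The modules $(H\otimes K)/\widetilde K$ and $(H\otimes L)/\widetilde L$ are free, of ranks $\operatorname{codim}K_0$ and $\operatorname{codim}L_0$. By (5.1), every $1\otimes\alpha_v$ maps $\widetilde K$ into $\widetilde L$.

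Let $C$ be a complement of $\operatorname{Im}\Phi$ in $L^{rm}$. Then
$$\dim C=rm\dim L-sm\dim K+m\delta=rm\operatorname{codim}L_0-sm\operatorname{codim}K_0 .$$
Thus $1\otimes\Phi$ and the inclusion of $H\otimes C$ induce a surjection
$$\big((H\otimes K)/\widetilde K\big)^{sm}\oplus(H\otimes C)\longrightarrow\big((H\otimes L)/\widetilde L\big)^{rm}$$
between free modules of the same rank. By weak finiteness it is injective, so
$$(1\otimes\Phi)^{-1}(\widetilde L^{\,rm})=\widetilde K^{\,sm}.$$
Consequently $1\otimes L^{(n)}\subseteq\widetilde L$ implies $1\otimes K^{(n)}\subseteq\widetilde K$, which in turn implies $1\otimes L^{(n+1)}\subseteq\widetilde L$. By induction, $H\otimes K_0\subseteq\widetilde K$ and $H\otimes L_0\subseteq\widetilde L$.

The resulting surjection $H\otimes(K/K_0)\to(H\otimes K)/\widetilde K$ is again between free modules of the same rank. Hence $\widetilde K=H\otimes K_0$, and so $\lambda(K_0)\subseteq H\otimes K_0$. The same argument applies to $L_0$. $\square$

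**Theorem 5.4.** *Theorem 3.3 holds, with $d=\dim$, in each of the following categories:*

*(a) the finite dimensional left comodules over a weakly finite Hopf algebra with bijective antipode;*

*(b) the finite dimensional left modules over any Hopf algebra with bijective antipode.*

*Proof.* *(a)* Finiteness of the category entered the proof of Theorem 3.3 only through the semistability of $A\otimes Y$, where $A=(X,J,\alpha)$. Apply Proposition 5.3 to $\alpha$, with $s=\dim J$ and $r=\dim X$. Since $A$ is stable, $\theta\le0$ on admissible pairs of subcomodules. Hence $\theta\le0$ on all admissible pairs, so $A$ is semistable as a Kronecker object in vector spaces.

In vector spaces $A\otimes Y$ is a direct sum of copies of $A$. So it is semistable there, and a fortiori in comodules.

*(b)* Finite dimensional left modules over $H$ are left comodules over $(H^\circ)^{\mathrm{cop}}$, where $H^\circ$ is the finite dual. This Hopf algebra has bijective antipode. It is a subalgebra of the full linear dual $H^*$, which embeds in the product of the algebras $D^*$, with $D$ ranging over the finite dimensional subcoalgebras of $H$. So it is weakly finite, and *(a)* applies. $\square$

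**Theorem 5.5.** *Let $H$ be a weakly finite Hopf algebra over any field, let $0\ne a\in H$, and let $t_a$ be the rank of $\Delta(a)$. Then for every finite dimensional right coideal $U\subseteq H$,*
$$\dim U\ \le\ t_a\cdot\dim(aU).$$

*Proof.* If $k'/k$ is a field extension of finite degree $n$, then $H\otimes k'$ embeds in $M_n(H)$. So weak finiteness survives extension to the algebraic closure, and we may assume $k$ algebraically closed.

Put $R:=aU$ and $r:=\dim R$, and choose a finite dimensional right coideal $D\supseteq R$. The space
$$L:=\{\varphi(a_1)\,a_2\mid\varphi\in H^*\}$$
is a left coideal of dimension $t_a$. The map
$$\kappa\colon R\otimes H\to D\otimes H,\qquad x\otimes h\mapsto x_1\otimes x_2h,$$
is injective, being a restriction of a bijection of $H\otimes H$. Hence $K:=\kappa^{-1}(D\otimes L)$ is finite dimensional. We shall prove that
$$\dim U\le\dim K\le r\,t_a .\tag{5.3}$$

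For the first inequality we use the untwisting from the proof of [ZZ], Theorem 3.2. For $u\in U$ put $z(u):=au_1\otimes S(u_2)\in R\otimes H$. Then $\kappa(z(u))=a_1u\otimes a_2$, so $z(u)\in K$.

Suppose that $z(u)=0$ with $u\ne0$. Since $S$ is injective, $au_1\otimes u_2=0$. So $a$ annihilates the right coideal generated by $u$. This coideal contains some $w$ with $\epsilon(w)=1$, and then $a=aw_1S(w_2)=0$, a contradiction. Thus $z$ is injective. In particular we may assume $r\ge1$.

For the second inequality, make $D^*$ and $R\otimes H$ into left comodules by
$$\varphi_{-1}\,\varphi_0(x)=\varphi(x_1)\,x_2,\qquad\lambda(x\otimes h)=h_1\otimes x\otimes h_2 .$$
The map
$$\alpha\colon D^*\otimes(R\otimes H)\to H,\qquad\alpha(\varphi\otimes y):=(\varphi\otimes1)\,\kappa(y),$$
is a morphism of comodules, since $\Delta\big(\varphi(x_1)x_2h\big)=\varphi_{-1}h_1\otimes\varphi_0(x_1)x_2h_2$. Now $K$ is the set of all $y$ with $\alpha(D^*\otimes y)\subseteq L$, so it is a subcomodule by (5.1).

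Apply Proposition 5.3 to $\alpha\colon D^*\otimes K\to L$, with our $r$ and with $s=1$. Let $(K_0,L_0)$ be the smallest maximizing pair, and suppose that $L_0\neq0$. As $L_0$ is a left coideal, $\epsilon(L_0)\ne0$. Put
$$K_1:=K_0\cap\operatorname{Ker}(1\otimes\epsilon),\qquad L_1:=L_0\cap\operatorname{Ker}\epsilon .$$
This pair is admissible, because $\epsilon\big(\alpha(\varphi\otimes y)\big)=\varphi\big((1\otimes\epsilon)(y)\big)$. Moreover $\dim K_1\ge\dim K_0-r$ and $\dim L_1=\dim L_0-1$. Hence $\theta(K_1,L_1)\ge\theta(K_0,L_0)$, which contradicts minimality.

So $L_0=0$, and then $K_0=0$ because $\kappa$ is injective. The maximum of $\theta$ is therefore $0$, and $\theta(K,L)\le0$ completes the proof of (5.3). $\square$

The constant is best possible: for a finite group $G$, equality holds with $U=H=kG$ and $a=\sum_{g\in G}g$. As a consequence we extend [ZZ], Proposition 4.1, beyond finite Goldie dimension.

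**Corollary 5.6.** *In a weakly finite Hopf algebra $H$, every non-zero left or right ideal has, as a module, the same Gelfand–Kirillov dimension as $H$.*

*Proof.* Every finite dimensional subspace lies in a finite dimensional subcoalgebra $C$ containing $1$. Each $C^n$ is a right coideal, so $\dim(aC^n)\ge t_a^{-1}\dim C^n$ for all $n$ and all $a\ne0$. This gives the claim for right ideals. For left ideals, pass to $H^{\mathrm{op,cop}}$. $\square$

## Appendix: the case of $\mathfrak{sl}_2$

Let $k=\mathbb C$, let $\ell\ge4$, and let $\zeta$ be any primitive $2\ell$-th root of 1. Let $\mathcal C$ be the semisimplified Temperley–Lieb category with loop value $c=\zeta+\zeta^{-1}$; in general it is not unitary. Its generator $X$ is self-dual, $X\otimes X=\mathbf 1\oplus X_2$, and $d(X)=2\cos(\pi/\ell)$ for every choice of $\zeta$.

The algebra $\operatorname{End}(X\otimes X)$ has basis $1$ and $e:=\mathrm{coev}\circ\mathrm{ev}$, with $e^2=ce$, and $\mathcal F$ exchanges these two elements. For $f=x+ye\ne0$,
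$$d(\operatorname{Im}f)=\begin{cases}1&\text{if }x=0,\\ d(X)^2-1&\text{if }x+cy=0,\\ d(X)^2&\text{otherwise.}\end{cases}$$
Since $c\ne0,\pm1$, at least one of $f$ and $\mathcal Ff=y+xe$ is invertible. This confirms (3.2). Equality holds exactly for the non-zero multiples of $1$ and of $e$ and, when $\ell=4$, also for those of $c-e$ and of $1-ce$.

In Theorem 4.3, with $E=\mathbf 1$, the minimizer $1$ corresponds to $(M,N,M',N')=(X,\mathbf 1,\mathbf 1,X)$, and $e$ corresponds to $(\mathbf 1,X,X,\mathbf 1)$. For $\ell=4$ the object $X_2$ is invertible, and $c-e$ corresponds to $(\mathbf 1,X,X,X_2)$.
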